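# The complete D-term of a large nucleus and its fate in the Compton amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the relation between shear forces and the first Gegenbauer coefficient $d_1$ of the D-term to all coefficients. For a nucleus with a thin skin, the coefficient of spin $J$ grows with the mass number as $A^{(5+J)/3}$. The known law $d_1\sim A^{7/3}$ is thus the slowest of an infinite family, and the Gegenbauer series cannot be truncated at large $A$. In the impulse approximation we sum the series in closed form. We also show that the $A^{7/3}$ term is absent from the amplitude of deeply virtual Compton scattering. In the coherent peak the whole surface contribution is at most of order $A^{(5+\alpha)/3}$, where $\alpha<2$ is the Regge intercept. An explicit model of a drop exhibits all these exponents.

---

**1.** The generalized parton distributions (GPDs) of a hadron contain the D-term [1],

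$$
D(\beta,t)=(1-\beta^2)\sum_{J=2,4,\dots}d_{J-1}(t)\,C^{3/2}_{J-1}(\beta). \tag{1}
$$

Polyakov [2] showed that $d_1$ is a moment of the distribution of shear forces, see [3] for a review. For a liquid drop of mass $M$, radius $R$ and surface tension $\gamma$ he found

$$
d_1(0)=-\frac{4\pi}{3}M\gamma R^4\sim A^{7/3}. \tag{2}
$$

Neglecting $d_3,d_5,\dots$, he concluded that the real part of the amplitude of deeply virtual Compton scattering (DVCS) contains a term $\sim A^{7/3}$, whereas the sum of nucleon amplitudes is $\sim A^2$. (We normalize states relativistically. Division by $A$ gives the powers quoted in [2].)

The coefficient $d_1$ has since been computed in the Walecka model [4], with spectral functions [5], in the Skyrme model [6] and in modern relativistic mean field theory [7]. The last calculation finds strong shell oscillations around a trend compatible with (2). Guo and Hatta [8] have recently studied the nuclear D-term in DVCS. They use a surface part $\sim A^{7/3}$ and a bulk part $\sim A^2$ built from the nucleon D-terms. HERMES saw no enhancement of the beam charge asymmetry with $A$ [9]. To our knowledge, the large-$A$ behaviour of the higher coefficients and of their sum has not been determined.

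In this note we obtain three results.

- An exact formula for every moment of the D-term, eq. (6), and the extension of (2) to every $J$, eq. (9). The extension needs only a thin-skin hypothesis like the one behind (2).
- A closed formula for the full D-term contribution to DVCS in terms of the nuclear density matrix, eq. (20).
- The way the shear forces enter the physical amplitude, eq. (23), and a bound which excludes the $A^{7/3}$ enhancement, eq. (26).

The last two are derived at leading twist and leading order, in the impulse approximation specified in section 3.

**2.** We consider a spin-0 target at a fixed renormalization scale. All formulas hold for each quark flavour. Put $\bar P=(p+p')/2$ and $\Delta^\mu=(p'-p)^\mu$, let $n^\mu$ be light-like, and let $\xi=-n_\mu\Delta^\mu/(2n\cdot\bar P)$. For even $J$, the twist-two operators $O_J=\bar\psi\,(n\cdot\gamma)(i n\cdot\overleftrightarrow\nabla)^{J-1}\psi$, with $\overleftrightarrow\nabla=\frac12(\overrightarrow\nabla-\overleftarrow\nabla)$, have the matrix elements

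$$
\langle p'|O_J|p\rangle=2(n\cdot\bar P)^J\int dx\,x^{J-1}H(x,\xi,t)
=2(n\cdot\bar P)^J\sum_{j=0,2,\dots,J}h_{Jj}(t)\,\xi^j. \tag{3}
$$

The highest coefficient is $h_{JJ}=\int_{-1}^1d\beta\,\beta^{J-1}D(\beta,t)$. The polynomial $C^{3/2}_{J-1}$ has leading coefficient $(2J-1)!!/(J-1)!$ and squared norm $2J(J+1)/(2J+1)$. Hence

$$
d_{J-1}=\frac{(2J+1)!!}{2\,(J+1)!}\,h_{JJ}+\big(\text{a numerical combination of the }h_{LL}\text{ with }L<J\big). \tag{4}
$$

In the Breit frame $\bar P=(E,\mathbf 0)$. We take $n=(1,\mathbf n)$ with an arbitrary unit vector $\mathbf n$ and write

$$
\Delta=|\boldsymbol\Delta|=\sqrt{-t},\qquad c=\mathbf n\cdot\boldsymbol\Delta/\Delta,\qquad \delta=\tfrac12\,\mathbf n\cdot\boldsymbol\Delta=E\xi .
$$

The physical region is $|c|\le1$. As for the stress tensor, we pass to a static density. By rotational invariance it is a polynomial of degree at most $J$ in $\mathbf n\cdot\hat{\mathbf r}$:

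$$
\int\frac{d^3\Delta}{(2\pi)^3\,2E}\,e^{-i\boldsymbol\Delta\cdot\mathbf r}\langle p'|O_J|p\rangle
=s_J(r)\,(\mathbf n\cdot\hat{\mathbf r})^J+\text{lower powers}. \tag{5}
$$

The function $s_2(r)$ is the quark part of the shear distribution of [2]. Breit-frame images of GPDs and their partial wave expansions are discussed in [10]. The relation we need is

$$
h_{JJ}(t)=(-1)^{J/2}\,\frac{2^JE}{(2J+1)!!}\int d^3r\;r^Js_J(r)\,\hat\jmath_J(\Delta r), \tag{6}
$$

where, for real $\lambda\ge0$,

$$
\hat\jmath_\lambda(q)=\frac1{\Omega_\lambda}\int d\Omega\,\sin^{2\lambda}\!\theta\,\cos(q\cos\theta),\qquad
\Omega_\lambda=\frac{2\pi^{3/2}\,\Gamma(\lambda+1)}{\Gamma(\lambda+\frac32)}. \tag{7}
$$

Thus $\hat\jmath_\lambda(0)=1$, and $\hat\jmath_J(q)=(2J+1)!!\,j_J(q)/q^J$ for integer $J$.

To derive (6), expand (5) in Legendre polynomials and invert the Fourier transform. The angular integration turns $P_L(\mathbf n\cdot\hat{\mathbf r})$ into $4\pi i^Lj_L(\Delta r)P_L(c)$. The coefficient of $c^J$ in $\langle p'|O_J|p\rangle/2E$ is therefore $i^J\int d^3r\,j_J(\Delta r)s_J(r)$. By (3) the same coefficient is $h_{JJ}\Delta^J/(2^JE)$. This gives (6). For $J=2$ and $t=0$ it reduces to Polyakov's formula $d_1(0)=-\frac M3\int d^3r\,r^2s_2$.

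The density $s_J$ multiplies a traceless tensor of rank $J$, so it vanishes in homogeneous isotropic matter and in the vacuum. The liquid drop hypothesis is that it is concentrated in the skin. We state this as follows: for each $J$, as $R\to\infty$,

$$
\int_0^\infty dr\,s_J(r)\to\gamma_J,\qquad
\int_0^\infty dr\,|s_J(r)|\,\big|(r/R)^{J+2}-1\big|\to0 . \tag{8}
$$

Here $\gamma_2$ is the quark share of the surface tension, and $\gamma_4,\gamma_6,\dots$ are its higher-spin analogues.

Fix $q=\Delta R$. For $v\ge0$ we have $|v^{J+2}\hat\jmath_J(qv)-\hat\jmath_J(q)|\le(1+q)|v^{J+2}-1|$. Hence (8) allows us to put $r=R$ in the weight multiplying $s_J$ in (6). The lower terms of (4) are suppressed by at least $R^{-2}$, and we obtain

$$
\boxed{\;d_{J-1}(t)=(-1)^{J/2}\,\frac{2^{J+1}\pi}{(J+1)!}\,MR^{J+2}\,\big[\gamma_J\,\hat\jmath_J(q)+o(1)\big].\;} \tag{9}
$$

The case $J=2$ is (2). The next two coefficients grow faster: $d_3(0)\simeq\frac{4\pi}{15}M\gamma_4R^6\sim A^3$ and $d_5\sim A^{11/3}$. Evolution suppresses higher coefficients by factors independent of $A$, so at a fixed scale it cannot restore the dominance of $d_1$. In section 5 we give a model in which every $\gamma_J$ is positive.

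**3.** We must therefore sum the series. The DVCS amplitude is described by the Compton form factor

$$
\mathcal H=\int dx\,H(x,\xi,t)\Big[\frac1{\xi-x-i0}-\frac1{\xi+x-i0}\Big]. \tag{10}
$$

For the nucleon (index $N$, mass $m$) we use the standard dispersion relation [11] in the variable $y=1/\xi$:

$$
\mathcal H_N(y)=S_N+\int_0^1dx\,H_N^+(x)\,\frac{2xy^2}{1-x^2y^2-i0}. \tag{11}
$$

Here $H_N^+(x)=H_N(x,x,t)-H_N(-x,x,t)$, and we suppress the argument $t$. Matching (11) near $y=0$ to the operator expansion $2\sum_{J,j}h_{Jj}y^{J-j}$ gives the usual sum rules

$$
S=2\sum_Jh_{JJ}=4\sum_Jd_{J-1},\qquad
\sum_{J\ge L}h^N_{J,J-L}=\int_0^1dx\,x^{L-1}H_N^+(x)\quad(L=2,4,\dots). \tag{12}
$$

We take (11) and (12) as given for the nucleon. For any target, the subtraction constant $S=2\sum_J h_{JJ}$ is the full contribution of the D-term to $\mathcal H$.

The nucleus is described by its one-body density matrix $\rho(\mathbf r_1,\mathbf r_2)$, summed over spin and isospin. It is real, symmetric, positive and rotationally invariant, and has trace $A$. Its Wigner function is even in $\mathbf k$:

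$$
W(\mathbf r,\mathbf k)=\int\frac{d^3s}{(2\pi)^3}\,e^{-i\mathbf k\cdot\mathbf s}\rho\big(\mathbf r+\tfrac{\mathbf s}2,\mathbf r-\tfrac{\mathbf s}2\big),\qquad
\widetilde W(\mathbf k)=\int d^3r\,e^{i\boldsymbol\Delta\cdot\mathbf r}\,W(\mathbf r,\mathbf k). \tag{13}
$$

We use the impulse approximation (cf. [5,12]) in its static form. For every twist-two operator $O$,

$$
\frac{\langle p'|O|p\rangle_A}{2M}=\int d^3k\;\widetilde W(\mathbf k)\,\frac{\langle k+\frac\Delta2|O|k-\frac\Delta2\rangle_N}{2m}. \tag{14}
$$

The nucleon matrix element is given by (3) with $n\cdot\bar P$ replaced by $m-\mathbf k\cdot\mathbf n$, for all $\mathbf k$. We neglect recoil ($E=M$), the spin dependence of the nucleon GPD, its off-shell modification, and shadowing. Polynomiality is preserved exactly.

For even $L$, rotational invariance gives, for a vector $\mathbf n$ of any length,

$$
\int d^3k\;\widetilde W(\mathbf k)\,(\mathbf k\cdot\mathbf n)^L=F_L(t)\,\delta^L+\text{terms containing }\mathbf n^2 . \tag{15}
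$$

The omitted terms have lower powers of $\delta$. Comparing the coefficients of $\delta^J$ in (14), we get

$$
h^A_{JJ}=\frac Mm\sum_{L=0,2,\dots,J}h^N_{J,J-L}\,F_L . \tag{16}
$$

For $J=2$ this is a decomposition into bulk and surface parts of the kind used in [8]:

$$
d_1^A=\frac Mm\,F_0\,d_1^N+d_{\rm surf},\qquad d_{\rm surf}=\frac54\,\frac Mm\,h^N_{20}\,F_2 . \tag{17}
$$

All the $F_L$ come from a single function. Write $\rho(\mathbf r_1,\mathbf r_2)=\varrho(r_1^2,r_2^2,|\mathbf r_1-\mathbf r_2|^2)$. Assume that $\varrho$ is smooth, with derivatives that decay rapidly along $\mathbf r_1=\mathbf r_2$. Assume also that $\varrho(u_1,u_2,0)$ is a finite sum of polynomials times factors $e^{-(u_1+u_2)/2\ell^2}$. This holds for every density matrix expanded in a finite oscillator basis, and for the model of section 5. Take the $z$ axis along $\boldsymbol\Delta$, put $b^2=r^2-z^2$, and define

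$$
K(x)=\int d^3r\,\cos(\Delta z)\;\varrho\big(r^2+xb^2,\;r^2-xb^2,\;0\big). \tag{18}
$$

The exponentials do not depend on $x$, so $K$ is an even polynomial. We claim that

$$
K(x)=\sum_LF_L\,x^L. \tag{19}
$$

The case $L=0$ is immediate. For $L\ge2$, both sides of (15) are polynomials in $\mathbf n$, so we may choose $\mathbf n$ complex with $\mathbf n^2=0$. For $\mathbf s=\lambda\mathbf n$ the arguments of $\varrho$ in (13) become $r^2\pm\lambda\,\mathbf n\cdot\mathbf r$ and $0$. Therefore

$$
F_L\,\delta^L=\int d^3r\,e^{i\Delta z}(-i\,\mathbf n\cdot\mathbf r)^Lg(r^2),\qquad g(u)=\partial_w^L\varrho(u+w,u-w,0)\big|_{w=0}.
$$

Let $G(u)=\int_0^\infty dv\,v^{L-1}g(u+v)/(L-1)!$, so that $(-\partial_u)^LG=g$. Since $\mathbf n^2=0$,

$$
(-i\,\mathbf n\cdot\mathbf r)^Lg(r^2)=\big(\tfrac i2\,\mathbf n\cdot\nabla\big)^LG(r^2).
$$

Integration by parts produces the factor $\delta^L$ and leaves

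$$
F_L=\int dz\,e^{i\Delta z}\int d^2b\;G(z^2+b^2)=\frac1{L!}\int d^3r\,\cos(\Delta z)\,b^{2L}g(r^2)=\frac{K^{(L)}(0)}{L!}.
$$

This proves (19). Now sum (16) over $J$. Only finitely many $L$ contribute, so the two sums can be interchanged, and (12) gives

$$
\boxed{\;S_A=\frac Mm\left[S_N\,K(0)+2\int_0^1\frac{dx}x\,H_N^+(x)\,\big(K(x)-K(0)\big)\right].\;} \tag{20}
$$

This formula holds for any $A$. It depends on $K$ over the whole interval $[0,1]$, whereas $d_{\rm surf}$ measures only $K''(0)$.

**4.** The constant $S_A$ is the amplitude at the unphysical point $1/\xi=0$. We now turn to the physical region, $0<c\le1$. When (10) is written as an integral over the parton momentum $x\,n\cdot\bar P$, its kernel depends only on $\delta$, which is common to the nucleus and the nucleon. Hence (14) implies

$$
\mathcal H_A=\frac Mm\int d^3k\;\widetilde W(\mathbf k)\;\mathcal H_N\!\Big(\nu\Big[1-\frac{\mathbf k\cdot\mathbf n}m\Big]\Big),\qquad
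\nu=\frac m{M\xi}=\frac{2mR}{c\,q}. \tag{21}
$$

Here $1/\nu$ is the skewness per nucleon. By the coherent peak we mean fixed $q$ and $c$, so that $\nu\sim A^{1/3}$.

We assume the Regge bound

$$
|\mathcal H_N(y)|\le C\,(1+|y|)^\alpha\quad\text{for real }y,\qquad 0\le\alpha<2. \tag{22}
$$

The condition $\alpha<2$ is the one that makes a single subtraction in (11) sufficient. From here on, $C$ denotes constants independent of $R$ and $\nu$.

First we locate $d_{\rm surf}$ in the amplitude of an arbitrary nucleus. We expand (21) in $\mathbf k/m$, as is done for Fermi motion in inclusive scattering [13]. For this step only, assume also that $|\mathcal H_N^{(j)}(y)|\le Cy^{\alpha-j}$ for $j\le4$ and $y\ge2$, and that $\nu\ge4$.

Odd powers of $\mathbf k$ drop out. Averaging (15) over directions fixes the remaining term in the second moment:

$$
\int d^3k\,\widetilde W\,(\mathbf k\cdot\mathbf n)^2=\frac T3+F_2\,\delta^2\Big(1-\frac1{3c^2}\Big),\qquad T=\int d^3k\,\widetilde W\,k^2 .
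$$

Using $\nu\delta=m$ and (17), we find

$$
\mathcal H_A=\frac Mm\Big[F_0\,\mathcal H_N(\nu)+\frac{T\nu^2}{6m^2}\,\mathcal H_N''(\nu)\Big]
+\frac25\,d_{\rm surf}\Big(1-\frac1{3c^2}\Big)\frac{\mathcal H_N''(\nu)}{h^N_{20}}+\mathcal R, \tag{23}
$$

$$
|\mathcal R|\le C\,\frac Mm\,A\,\nu^\alpha\,\frac{\langle(k+\Delta/2)^4\rangle}{m^4}. \tag{24}
$$

The average is over the nucleon momentum distribution $w(\mathbf k)=\int d^3r\,W$.

To check (24), note that the remainder after the cubic term is at most $C\nu^\alpha k^4/m^4$. For $|\mathbf k\cdot\mathbf n|\le m/2$ this is Taylor's theorem. Otherwise it holds separately for the function and for each term of the expansion. Finally, positivity of $\rho$ gives $2|\widetilde W(\mathbf k)|\le w(\mathbf k+\boldsymbol\Delta/2)+w(\mathbf k-\boldsymbol\Delta/2)$.

Truncating (12) at $d_1$ suggests a real constant $4d_{\rm surf}$ in the amplitude. In (23), $d_{\rm surf}$ is instead multiplied by $\mathcal H_N''(\nu)=O(\nu^{\alpha-2})$. The reason is that shear is an anisotropy of the nucleon motion, and it acts only through the Doppler broadening of the nucleon amplitude. The bulk D-term does survive, inside $F_0\mathcal H_N$.

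The remainder (24) is proportional to the volume, so the limit $A\to\infty$ needs a separate argument with no expansion in $\mathbf k/m$. Let $W_\infty(k)$ be the isotropic momentum distribution of infinite matter. In phase space, the liquid drop hypothesis says that $W$ differs from that of a uniform ball only in the skin:

$$
\int d^3r\,d^3k\;\big|W(\mathbf r,\mathbf k)-\theta(R-r)W_\infty(k)\big|\,(1+k/m)^\alpha\le CR^2 . \tag{25}
$$

The argument $y$ of $\mathcal H_N$ in (21) obeys $1+|y|\le(1+\nu)(1+k/m)$. In the physical region $\boldsymbol\Delta$ is real, so $|e^{i\boldsymbol\Delta\cdot\mathbf r}|=1$. Thus (22) and (25) give, throughout this region,

$$
\boxed{\;\big|\mathcal H_A-\mathcal H_{\rm ball}\big|\le C\,\frac Mm\,R^2\,(1+\nu)^\alpha,\;} \tag{26}
$$

where

$$
\mathcal H_{\rm ball}=\frac Mm\,\frac{4\pi R^3}3\,\hat\jmath_1(q)\int d^3k\;W_\infty(k)\,\mathcal H_N\!\Big(\nu\Big[1-\frac{\mathbf k\cdot\mathbf n}m\Big]\Big). \tag{27}
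$$

The ball has an isotropic momentum distribution at every point. For it $F_L=0$ for all $L\ge2$, and so $d_{\rm surf}=0$.

In the coherent peak the right-hand side of (26) is $O(A^{(5+\alpha)/3})$, which is $o(A^{7/3})$. *Hence a nucleus with $d_{\rm surf}\sim A^{7/3}$ and a ball with $d_{\rm surf}=0$ have the same amplitude up to $o(A^{7/3})$.* Compared with the size $A^2\nu^\alpha$ of the volume term, the surface is a correction of order at most $A^{-1/3}$, at every energy.

This argument is not special to one-nucleon terms. Replace $\mathbf k$ by any set of variables $\zeta$, such as the spins, momenta and separation of a nucleon pair. If the elementary amplitude is bounded by $\chi(\zeta)(1+\nu)^\alpha$ and (25) holds with the weight $\chi$, then (26) follows in the same way. Under these conditions the bound also covers the surface tension due to short-range forces.

**5.** We now give a drop for which both (9) and (26) can be verified and the sum (20) can be evaluated. Let $W_\infty$ be smooth and of compact support, with $0\le W_\infty\le4/(2\pi)^3$. Put $\rho_\infty(s)=\int d^3k\,W_\infty e^{i\mathbf k\cdot\mathbf s}$ and $\rho_0=\rho_\infty(0)$. For a large integer $P$ take

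$$
\rho(\mathbf r_1,\mathbf r_2)=f(r_1^2)\,\rho_\infty(|\mathbf r_1-\mathbf r_2|)\,f(r_2^2),\qquad
f(u)=e^{-u/4a^2}\sum_{j<P}\frac{(u/4a^2)^j}{j!}. \tag{28}
$$

Since $0\le f\le1$, this density matrix obeys the Pauli principle. It describes a drop of radius $R=2a\sqrt P$ and fixed skin width $a$, with $A\simeq\frac{4\pi}3\rho_0R^3$. Because $t=-q^2/R^2\to0$, we take the nucleon quantities at $t=0$ in this model.

Write $f(u)=\Phi_P(\tau)$ with $\tau=(u-R^2)/(2aR)$. Then $-\Phi_P'$ is the standardized gamma density, whose Fourier transform is $e^{-ik\sqrt P}(1-ik/\sqrt P)^{-P}$. In the strip $|{\rm Im}\,k|\le1$ this transform tends to $e^{-k^2/2}$ and is bounded by $C[1+({\rm Re}\,k)^2/4P]^{-P/2}$. Consequently $\Phi_P$ converges with all derivatives to $\Phi(\tau)=\frac12\,{\rm erfc}(\tau/\sqrt2)$. Shifting the contour gives, for each $j\ge1$ and large $P$,

$$
|\Phi_P^{(j)}(\tau)|\le C_j\,e^{-|\tau|},\qquad |\Phi_P(\tau)-\theta(-\tau)|\le C\,e^{-|\tau|}. \tag{29}
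$$

Let us check (25). The difference $W-\theta(R-r)W_\infty$ is the Fourier transform in $\mathbf s$ of

$$
\rho_\infty(s)\,\big[f(r_1^2)f(r_2^2)-\theta(R-r)\big],\qquad \mathbf r_{1,2}=\mathbf r\pm\mathbf s/2 .
$$

For $s<|r-R|$, the bracket and its $\mathbf s$-derivatives are exponentially small in $|r-R|/a$, by (29). For $s\ge|r-R|$ they are bounded, while $\rho_\infty$ and its derivatives fall faster than any power of $s$. The difference therefore falls faster than any power of both $|r-R|$ and $k$, uniformly in $R$. So (25) and (26) hold.

Next we compute $K$. Eq. (18) gives

$$
K(0)-K(x)=\rho_0\int d^3r\,\cos(\Delta z)\,B,\qquad
B=\Phi_P(\tau)^2-\Phi_P(\tau+\eta)\,\Phi_P(\tau-\eta), \tag{30}
$$

where $\eta=xr^2\sin^2\theta/(2aR)$, $\;r^2=R^2+2aR\tau$ and $d^3r=aRr\,d\tau\,d\Omega$. In the limit $P\to\infty$, the function $\Psi(\eta)=\int d\tau\,B$ obeys $\Psi(0)=\Psi'(0)=0$ and $\Psi''=4\int d\tau\,\Phi'(\tau+\eta)\Phi'(\tau-\eta)$. By Parseval's formula,

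$$
\Psi(\eta)=\int_{-\infty}^\infty\frac{dk}{2\pi}\,e^{-k^2}\,\frac{1-\cos2k\eta}{k^2}. \tag{31}
$$

Differentiate (30) $J$ times at $x=0$. Every term contains a derivative of $\Phi_P$, so (29) permits passage to the limit under the integral. We get

$$
F_J=(-1)^{J/2}\,\mathcal G(J)\,\big[\hat\jmath_J(q)+o(1)\big],\qquad
\mathcal G(\lambda)=\rho_0\,\frac{R^{\lambda+2}}{a^{\lambda-1}}\;\frac{\sqrt\pi\,\Gamma\big(\frac{\lambda-1}2\big)}{\Gamma\big(\lambda+\frac32\big)}. \tag{32}
$$

The term $L=J$ dominates (16). Hence (9) holds, with

$$
\gamma_J=\langle x^{J-1}\rangle\,\frac{\rho_0\,\Gamma\big(\frac{J-1}2\big)}{2\pi\,m\,a^{J-1}}>0\qquad\text{for every even }J. \tag{33}
$$

Here $\langle x^{J-1}\rangle=h^N_{J0}(0)$ is a moment of the quark plus antiquark distribution of the nucleon. All the exponents in (9) are therefore attained. In particular, $d_3/d_1\simeq-R^2\langle x^3\rangle/(10a^2\langle x\rangle)$ at $t=0$. The prefactor is small, so the dominance of $d_3$ is an asymptotic statement. For existing nuclei one should use (20) and (23).

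Now suppose that $x^\alpha H_N^+(x)$ is bounded and tends to $\kappa$ as $x\to0$, with $1<\alpha<2$. This is the small-$x$ behaviour considered in [2]. Then

$$
\boxed{\;S_A=-\frac{\pi\kappa}{\sin(\pi\alpha/2)}\,\frac Mm\,\mathcal G(\alpha)\,\big[\hat\jmath_\alpha(q)+o(1)\big]\sim A^{(5+\alpha)/3}.\;} \tag{34}
$$

The sum has the form of a single term (32), with the spin replaced by the Regge intercept. It grows more slowly than every individual $d_{J-1}$.

To prove (34), put $x=Xa/R$. We first show that

$$
|K(0)-K(x)|\le C\rho_0\,aR^2\,\min(X^2,X),\qquad 0\le x\le1 . \tag{35}
$$

For bounded $X$ apply Taylor's theorem in $\eta$ to $B$. If $\tau\ge0$, every term of $\partial_\eta^2B$ has a factor whose argument is at least $\tau$. If $\tau<0$, then $\eta\le X/2$, and every term contains a derivative of $\Phi_P$. In both cases (29) gives $|B|\le C\eta^2e^{-|\tau|}$. This proves the quadratic bound for $X\le1$. By dominated convergence it also gives, at any fixed $X$,

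$$
\frac{K(0)-K(x)}{\rho_0\,aR^2}\to\int d\Omega\,\cos(q\cos\theta)\,\Psi\big(\tfrac12X\sin^2\theta\big).
$$

For the linear bound, note that $f$ is the tail integral of a log-concave density, and so is decreasing and log-concave. Hence $0\le B\le f(r^2)-f\big((1+x)r^2\big)$. The volume integral of the right-hand side is $[1-(1+x)^{-3/2}]\int d^3r\,f\le CxR^3$. This completes the proof of (35).

For $1<\alpha<2$ the function $X^{-1-\alpha}\min(X^2,X)$ is integrable on $(0,\infty)$. We may therefore take the limit inside (20), where the term $S_NK(0)=O(R^3)$ is negligible:

$$
\frac{m\,S_A}{M\rho_0\,aR^2(R/a)^\alpha}\to-2\kappa\int_0^\infty\frac{dX}{X^{1+\alpha}}\int d\Omega\,\cos(q\cos\theta)\,\Psi\big(\tfrac12X\sin^2\theta\big).
$$

Insert (31) and use

$$
\int_0^\infty\frac{dX}{X^{1+\alpha}}\,(1-\cos vX)=\frac{\pi|v|^\alpha}{2\,\Gamma(1+\alpha)\sin(\pi\alpha/2)},\qquad
\int_{-\infty}^\infty dk\,e^{-k^2}|k|^{\alpha-2}=\Gamma\Big(\frac{\alpha-1}2\Big).
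$$

The remaining angular integral is (7) with $\lambda=\alpha$, and (34) follows.

Softer small-$x$ behaviour is handled by the same bound. For $\alpha=1$, (35) gives $S_A=O(A^2\ln A)$. For $\alpha<1$, note that at fixed $x$ the integrand of (18), in units of $R$, becomes uniform on the spheroid $z^2+(1+x)b^2<R^2$, apart from the factor $\cos(\Delta z)$. Thus $K(x)/A\to\hat\jmath_1(q)/(1+x)$, and dominated convergence gives

$$
\frac{m\,S_A}{MA}\to\hat\jmath_1(q)\left[S_N-2\int_0^1dx\,\frac{H_N^+(x)}{1+x}\right]. \tag{36}
$$

This also explains the size of (2). For a sharp edge, $K\propto1/(1+|x|)$ has a cusp at $x=0$. The skin rounds the cusp over $|x|\sim a/R$, so that $K^{(J)}(0)\sim A\,(R/a)^{J-1}$. The large Gegenbauer coefficients measure only this rounding.

Unlike (26), the law (34) is sensitive to shell structure. Add one nucleon in the nodeless oscillator orbital $r^le^{-r^2/2\ell^2}$, averaged over its $4(2l+1)$ states. Take $l\propto R$ and $\ell^2\propto R$, so that its radius is of order $R$ and $\langle k^2\rangle$ is bounded. To respect the Pauli principle, multiply (28) by $1-1/(8l+4)$. By Laplace's integral for $P_l$, the orbital has

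$$
\varrho(u+w,u-w,0)\propto e^{-u/\ell^2}\int_0^\pi d\psi\,(u+w\cos\psi)^l .
$$

At $t=0$ it therefore adds to $K$ the term

$$
K_l(x)=\int\frac{d\Omega}{4\pi}\int_0^\pi\frac{d\psi}\pi\,\big(1+x\sin^2\theta\cos\psi\big)^l . \tag{37}
$$

The coefficient of $x^L$ lies between $0$ and $l^L/L!$, so the leading terms (9) are unchanged. The bound (26) survives too, because the added nucleon contributes $O(A\nu^\alpha)$ and the rescaling contributes $O(A^{5/3}\nu^\alpha)$. However, $K_l(x)\ge1$, and the region $\sin^2\theta\cos\psi\ge\frac12$ gives $K_l(x)\ge{\rm const}\,(1+x/2)^l$. If $H_N^+$ is positive, $S_A$ now grows exponentially in $A^{1/3}$. So $S_A$ is not determined by the macroscopic properties of the nucleus. In the physical amplitude this growth is cancelled by the dispersion integral.

**6.** Every Mellin moment of the D-term is a radial moment of a static density, eq. (6). For a thin skin this gives $d_{J-1}\sim A^{(5+J)/3}$, of which Polyakov's law is the first case. That law for the energy-momentum tensor stands, but it does not carry over to the Compton amplitude. In the coherent peak the surface contributes at most $A^{(5+\alpha)/3}$, and for the smooth drop the complete D-term has exactly this order when $1<\alpha<2$. It is known for the nucleon that DVCS constrains individual moments of GPDs poorly [14]. In a large nucleus the mismatch grows as a power of $A$.

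Eq. (6) is exact, and eq. (9) rests only on (8). The results on the amplitude rest on (14) and (22), together with the derivative bounds for (23) and the hypothesis (25) for (26). They do not include shadowing, or classical meson fields treated as independent constituents as in [4]. The drop (28) is a model state, which we have not derived from a nuclear Hamiltonian.

Within these limits, a surface term $4d_{\rm surf}(t)$ should not be added to a nuclear amplitude of the form (27). The shear forces enter through the quadrupole term of (23), while the nucleon D-terms contribute in full. This is compatible with the absence of an enhancement in the HERMES data [9].
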